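\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\BSC}{\mathrm{BSC}_p}
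\newcommand{\tn}[2]{\|#1\|_{(#2)}}

\title{Robust Gray Codes at Capacity in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust Gray code stores a counter so that an increment flips one bit and the counter can be estimated from a noisy copy of the codeword. Con, Fathollahi, Gabrys, Wootters and Yaakobi, and independently Guruswami and Wang, constructed such codes at every rate below the capacity of the binary symmetric channel.

We prove the corresponding theorem for any number $m$ of counters and any binary-input memoryless channel, with constants that do not depend on $m$. Our codes are explicit and efficiently decodable, and their rate approaches capacity. The $\ell_1$ error exceeds $O(m)+t$ with probability at most $\exp(-\Omega(t))+\exp(-\Omega(d))$, where $d$ is the \emph{total} length. With a randomized encoder, each individual counter obeys this tail bound without the $O(m)$ term. On the binary symmetric channel these bounds have optimal order. They cannot be obtained by encoding the counters separately, which gives polynomially large expected error at every rate above the cutoff rate.
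\end{abstract}

\section{Introduction}

Write $[N]=\{0,\dots,N-1\}$, and view $x\in[N]^m$ as a list of $m$ counters. We call $\cG:[N]^m\to\{0,1\}^d$ a \emph{robust Gray code} if it has two properties.
\begin{itemize}
\item It is a \emph{Gray code}: changing one counter by one changes exactly one bit of $\cG(x)$.
\item It is \emph{robust}: from the output of a noisy channel on input $\cG(x)$, one can compute an estimate $\hat x$ that is very likely to be close to $x$.
\end{itemize}
The \emph{rate} of $\cG$ is $(m\log N)/d$. All logarithms written $\log$ are binary.

Lolck and Pagh~\cite{LP} introduced the case $m=1$ as a tool for differentially private histograms. The Gray property implies that sending $\cG(x)$ through the binary symmetric channel $\BSC$ is $\ln\frac{1-p}{p}$-differentially private. Their codes reach a quarter of the capacity $1-H_2(p)$, and those of Fathollahi and Wootters~\cite{FW} reach half. Con, Fathollahi, Gabrys, Wootters and Yaakobi~\cite[Theorem~1]{CFGWY} reached every rate below capacity, with
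\[
\Pr[\,|x-\hat x|\ge t\,]\le \exp(-\Omega(t))+\exp(-\Omega(d/\log d)),
\]
encoding time $\tilde O(d^3)$ and decoding time $\tilde O(d^2)$. Independently, Guruswami and Wang~\cite{GW} reached the same rates in linear time and with second term $\exp(-\Omega(d))$.

A histogram has many counters. If each is encoded on its own, the second term stays at $N^{-\Theta(1)}$ however large $m$ is, and some counters are lost completely. This is not a defect of the known constructions. Above the \emph{cutoff rate}
\[
\cR_0=1-\log\bigl(1+2\sqrt{p(1-p)}\bigr)<1-H_2(p),
\]
every separate encoding has expected error $N^{\Omega(1)}$ per counter (Proposition~\ref{prop:limits}). As $p\to1/2$, the cutoff rate tends to half the capacity. Our main result is that counters can be encoded jointly, at capacity, so that the second term is exponentially small in the total length.

\begin{theorem}\label{thm:main}
Fix a binary-input discrete memoryless channel of capacity $C>0$, and fix $\eps\in(0,C)$. There are constants $K,c,N_0>0$ such that for all $N\ge N_0$ and all $m\ge1$ there is an explicit Gray code $\cG:[N]^m\to\{0,1\}^d$, with $d=\Theta(m\log N)$, and a decoder such that:
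\begin{enumerate}
\item The rate of $\cG$ is at least $C-\eps$.
\item For every $x\in[N]^m$ and $t\ge0$, the estimate $\hat x\in[N]^m$ computed from the channel output satisfies
\[
\Pr\bigl[\,\|x-\hat x\|_1\ge Km+t\,\bigr]\le \exp(-ct)+\exp(-cd).
\]
\item The encoder and decoder are deterministic and run in time $\tilde O(md)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison]
For $m=1$ and $\BSC$, Theorem~\ref{thm:main} gives the main theorem of~\cite{CFGWY} with a smaller failure probability and near-linear running time. That case is already in~\cite{GW}. What is new is that the same bound holds uniformly in $m$, and on every binary-input channel. We have not optimized the constants, and $N_0$ is very large.
\end{remark}

Already for a large constant number of counters, the second term is too small to affect a given moment of the error.

\begin{corollary}\label{cor:moments}
Fix the channel, $\eps$ and $r\ge1$. For all sufficiently large $N$ and $m$, there is an explicit, efficiently decodable Gray code on $[N]^m$ of rate at least $C-\eps$ with $\E|x_i-\hat x_i|^r=O(1)$ for all $x$ and $i$.
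\end{corollary}

One would also like each counter to have an exponential tail, as it does under the Laplace mechanism. We obtain this when the encoder may toss coins. The coins are independent of $x$, so privacy is unaffected, and the decoder is not given them.

\begin{theorem}\label{thm:each}
Fix the channel and $\eps$ as in Theorem~\ref{thm:main}. There are $K,c,N_0>0$ such that for all $N\ge N_0$ and $m\ge1$ there are Gray codes $\cG_\sigma:[N]^m\to\{0,1\}^d$ of rate at least $C-\eps$, indexed by a seed $\sigma$, and a single decoder that sees only the channel output, such that for all $x$, $i$ and $t\ge0$,
\[
\Pr\bigl[\,|x_i-\hat x_i|\ge t\,\bigr]\le K\exp(-ct)+\exp(-cd).
\]
The probability is over a uniform $\sigma$ and the channel. Encoding and decoding take time $\tilde O(md)$.
\end{theorem}

For $m\ge N$ the second term in Theorem~\ref{thm:each} is absorbed by the first, because errors are smaller than $N$. The rate in Theorem~\ref{thm:main} is optimal, and so is the order of each term in its error bound.

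\begin{observation}[Optimality]\label{obs:opt}
Consider any Gray code on $[N]^m$, with $N\ge2$, and any decoder.
\begin{enumerate}
\item If $\|x-\hat x\|_1\le m\sqrt{\log N}$ with probability $1-o(1)$ for every $x$, as $N\to\infty$, then the rate is at most $C+o(1)$.
\item On $\BSC$ with $0<p<1/2$, put $\beta=(1-p)/p$. For each positive integer $t\le m(N-1)/2$, some $x$ has $\Pr[\|x-\hat x\|_1\ge t]\ge\frac12\beta^{-\min(2t,d)}$. Also $\E\|x-\hat x\|_1\ge pm/2$ for uniform $x$.
\end{enumerate}
\end{observation}
\begin{proof}
An $\ell_1$ ball of radius $m\sqrt{\log N}$ has $2^{O(m\log\log N)}$ integer points. Fano's inequality therefore gives $Cd\ge(1-o(1))m\log N$.

On $\BSC$, the probabilities of any event under inputs $x$ and $x'$ are within a factor $\beta^{\min(\|x-x'\|_1,d)}$. If $\|x-x'\|_1=2t$, the events $\|\hat x-x\|_1<t$ and $\|\hat x-x'\|_1<t$ are disjoint, and the tail bound follows. Finally, at least half of all inputs can be split into pairs that differ by one in counter $i$. Within such a pair, $\hat x_i\ne x_i$ with average probability at least $1/(1+\beta)=p$.
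\end{proof}

Two features of our codes need explanation: they are not injective when $m$ is large, and Theorem~\ref{thm:each} uses coins. Call a code \emph{additive} if it has the form $\cG(x)=\sum_i\cG_i(x_i)$ over $\F_2$. Separate encodings are additive, and so are all our codes. The next result shows that the first feature is unavoidable, and that the second is unavoidable for additive codes.

\begin{proposition}\label{prop:limits}
Let $\cG:[N]^m\to\{0,1\}^d$ be a deterministic Gray code of rate $\cR$, used on $\BSC$ with $0<p<1/2$.
\begin{enumerate}
\item If $\cG$ is injective, then it is a separate encoding, meaning that each bit depends on at most one counter. For a separate encoding, any decoder and uniform $x$,
\[
\E\|x-\hat x\|_1\ge m\Bigl(\frac{N^{1-\cR_0/\cR}}{2+2\ln N}-1\Bigr).
\]
\item Suppose that $\cG$ is additive and that $\Pr[|x_i-\hat x_i|\ge t]\le K\exp(-ct)$ for all $x,i,t$. Then $d\ge mN^{\alpha}$ for all large $N$, where $\alpha=\alpha(p,K,c)>0$.
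\end{enumerate}
\end{proposition}

We do not know whether a deterministic non-additive code can satisfy Theorem~\ref{thm:each}.

\subsection{Related Work}

The closest works are~\cite{CFGWY,GW}. We know of no earlier construction that encodes several counters jointly at capacity. The private histograms of~\cite{ALP,LP} store many counters in one array, but they concern sparse vectors and optimize space only up to a constant factor.

We use several known ideas. Interpolation between codewords is from~\cite{LP}, and ordering messages by the binary reflected code is from~\cite{FW,CFGWY,GW}. Our one-counter code is a variant of the protected backups of~\cite{GW}. Hashing a sparse vector into buckets with an expanding graph and decoding each bucket is standard in sparse recovery; see Indyk~\cite{Ind}, and Cheraghchi~\cite{Che} for approximate recovery under adversarial noise. Our chain of refinements resembles Spielman's error reduction~\cite{Spi} and the spread boosting of~\cite{GLR}. Theorem~\ref{thm:each} uses hashed unary codes, as in~\cite{ALP}, and sends its seed inside the codeword, as in~\cite{GS}. The inequality in Proposition~\ref{prop:limits}(1) is Ar\i kan's guessing argument~\cite{Ari}; see Merhav~\cite{Mer} for related bounds on estimation error. The product structure of grids embedded in a hypercube is folklore.

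\subsection{Technical Overview}

We measure errors in the truncated norm $\tn{z}{T}=\sum_i\min(|z_i|,T)$, and call $T$ the \emph{level}. Most of the codeword consists of separate encodings of the counters. These give an estimate $\tilde x$ whose error is small at level $\log N$, although a few of its entries may be arbitrary. The rest of the codeword holds a \emph{sketch} of $x$, whose purpose is to remove the truncation.

An ordinary outer code cannot serve as the sketch, because it changes in many places at each step. A slowly changing sketch has a different problem. To detect errors of size $W$, it must change in about $W$ places when a counter moves by $W$. The few wrong entries of $\tilde x$ may then account for changes almost everywhere.

\paragraph{Refiners.} Our basic tool raises the level from $T$ to $TB$ and loses a constant factor in the error. Each counter has $B$ slots and updates one of them every $T$ steps. The slot vectors of $x$ and $\tilde x$ differ sparsely, and we recover their difference approximately from Reed--Solomon syndromes placed on an expander. The space required is governed by the ratio of the errors of $\tilde x$ at levels $TB$ and $T$. In general this ratio can be $B$, so $B$ must be moderate.

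\paragraph{The ladder.} A chain of $O(\log\log W)$ refiners reaches level $W$. The losses multiply to $(\log W)^{O(1)}$, which is too much for Theorem~\ref{thm:main}.

\paragraph{Removing the loss.} We use the output of the ladder only as a hint. With the hint, the ratio above is $(\log W)^{O(1)}$, so a single refiner can jump to level $W$ from level $\exp((\log\log W)^{O(1)})$. Two such jumps span the whole range of levels. Only these two refiners contribute to the final error, so the total loss is a constant.

Section~\ref{sec:defs} gives the construction, Section~\ref{sec:dec} the decoder and Section~\ref{sec:analysis} the analysis. The results stated above are proved in Section~\ref{sec:last}.

\section{Definitions and Construction}\label{sec:defs}

\subsection{Notation and tools}

We write $\Delta$ for Hamming distance and $\wt$ for Hamming weight, both counted in symbols, and $\circ$ for concatenation. Put $L=\log N$. Throughout, $N$ is large in terms of all constants. Rounding of vectors is entrywise. To \emph{clip} a number to an interval is to replace it by the nearest point of the interval.

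The truncated norm obeys the triangle inequality and satisfies
\[
\tn{\lambda z}{\lambda T}=\lambda\tn{z}{T},\qquad \tn{z}{T}\le\tn{z}{BT}\le B\tn{z}{T}\qquad(\lambda>0,\ B\ge1).
\]
At most $\tn zT/T$ entries have $|z_i|\ge T$. Moreover,
\begin{equation}\label{eq:notrunc}
\tn zT=\|z\|_1\quad\text{if }\tn zT<T\text{ or }\|z\|_\infty\le T.
\end{equation}

Fix $Z\in(0,1)$ at least as large as the Bhattacharyya parameter of the channel; this is possible since $C>0$. If a word is sent, a given word at distance $s$ from it has at least the same likelihood with probability at most $Z^s$. We use three known results.

\begin{fact}[\cite{Spi}]\label{fact:good}
There is an absolute $\delta\in(0,1)$ such that for every $w\ge1$ there is an explicit binary linear code of length $w$ and dimension at least $\delta w$ that can be encoded, and decoded from fewer than $\delta w$ errors, in time $\tilde O(w)$.
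\end{fact}

\begin{fact}[\cite{For,GI}]\label{fact:cap}
For each fixed $\cR\in(0,C)$ and all large $\kappa$, there is an explicit code $\{0,1\}^\kappa\to\{0,1\}^{n_0}$ with $n_0\le\kappa/\cR$, maximal error probability $\exp(-\Omega(\kappa))$ on the channel, and encoding and decoding time $\tilde O(\kappa)$.
\end{fact}

This is Forney's concatenation of a constant-length inner code with the outer codes of~\cite{GI}.

\begin{fact}[{\cite[Section~7]{CRVW}}]\label{fact:crvw}
There are absolute constants $A_0\ge1$ and $c_0\in(0,1]$ with the following property. For integers $1\le t\le u$ there is a bipartite multigraph with $2^u$ left vertices and $2^{u-t}$ right vertices, whose left degree is a power of two $g'\le 2^{(\log(t+2))^{A_0}}$, such that every set $X$ of at most $c_02^{u-t}/g'$ left vertices has at least $\frac34g'|X|$ neighbors. Each neighbor is computable in time $\mathrm{poly}(u)$.
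\end{fact}

We need these graphs in the following form.

\begin{lemma}\label{lem:graph}
There is an absolute $A\ge2$ such that the following holds with $g=g(\rho):=2^{\lceil(\log\log\rho)^A\rceil}$. For integers $\rho\ge16$, $\mu\ge1$ and $U\le\rho\mu$, there is an explicit bipartite multigraph with $U$ left vertices of degree $g$, and at most $A\mu g$ right vertices of degree at most $\rho$, with this property. If $Y$ is a set of fewer than $\mu g/4$ right vertices, then at most $4|Y|/g$ left vertices send at least half their edges into $Y$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:crvw} with $t=\lceil\log\rho\rceil$ and with $2^{u-t}$ the least power of two that is at least $\mu g/c_0$. If $A\ge2A_0$, then $g'$ divides $g$. Merge the left vertices in groups of $g/g'$. There are at least $2^t\mu\ge U$ groups, and we keep $U$ of them. Every set $X$ of at most $\mu$ groups has at least $\frac34g|X|$ neighbors. Now split the right vertices so that their degrees are at most $\rho$. This preserves expansion and adds at most $Ug/\rho\le\mu g$ vertices. So the size bound holds if $A\ge1+2/c_0$.

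If $|X|\le\mu$ and each vertex of $X$ sends at least half its edges into $Y$, then $\frac34g|X|\le|Y|+\frac12g|X|$, that is, $|X|\le4|Y|/g$. Hence there is no such set of size $\lfloor4|Y|/g\rfloor+1\le\mu$.
\end{proof}

A map $F:\Z^m\to(\F_2^b)^n$ is \emph{additive} if $F(x)=\sum_iF_i(x_i)$. It has \emph{sensitivity} $T$ if changing one counter by one changes at most $T$ symbols. We use three operations on additive maps.

\paragraph{Time sharing.} If $F^0,\dots,F^R$ have sensitivity $1$, then so does
\[
x\mapsto F^0\bigl(\lfloor\tfrac{x}{R+1}\rfloor\bigr)\circ F^1\bigl(\lfloor\tfrac{x+1}{R+1}\rfloor\bigr)\circ\dots\circ F^R\bigl(\lfloor\tfrac{x+R}{R+1}\rfloor\bigr),
\]
because a step changes only one of the $R+1$ arguments.

\paragraph{Parity completion.} A binary map $F$ of sensitivity $1$ becomes a Gray code when we append the bit $\wt(F(x))+\sum_ix_i\bmod2$. This bit flips exactly when no other bit does.

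\paragraph{Interpolation.} Suppose $F$ has sensitivity $T$. For $s\in[T]$, obtain $F_i^{[T]}(Tu+s)$ from $F_i(u)$ by updating the first $s$ symbols in which it differs from $F_i(u+1)$, or all of them if there are fewer. Then $F^{[T]}(x)=\sum_iF^{[T]}_i(x_i)$ has sensitivity $1$, and $F_i^{[T]}(Tu)=F_i(u)$. The next lemma lets a decoder cancel the unfinished updates by using an estimate $\tilde x$.

\begin{lemma}\label{lem:interp}
Let $x,\tilde x\in\Z^m$. Put $\tilde u=\lfloor\tilde x/T\rfloor$, and define $u$ so that $u-\tilde u$ is $(x-\tilde x)/T$ rounded toward zero. Then:
\begin{enumerate}
\item[(a)] $|u_i-\tilde u_i|\le|x_i-\tilde x_i|/T$ for all $i$.
\item[(b)] $\Delta\bigl(F^{[T]}(x)+F^{[T]}(\tilde x),\,F(u)+F(\tilde u)\bigr)\le3\tn{x-\tilde x}{T}$.
\item[(c)] For any $\hat u$, the vector $\hat x=\tilde x+T(\hat u-\tilde u)$ has $|x_i-\hat x_i|\le T|u_i-\hat u_i|+\min(|x_i-\tilde x_i|,T)$.
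\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. We have $x_i-\tilde x_i=T(u_i-\tilde u_i)+s_i$ with $|s_i|\le\min(|x_i-\tilde x_i|,T)$, which gives (c). For (b), consider one counter at a time. If $|x_i-\tilde x_i|<T$, then $u_i=\tilde u_i$, and the counter contributes at most $|x_i-\tilde x_i|$. Otherwise it contributes at most $|\tilde x_i-T\tilde u_i|+|x_i-Tu_i|\le3T$.
\end{proof}

\subsection{Base code}\label{sec:base}

The base code $\cB$ stores one counter. Let $\cC:\{0,1\}^\kappa\to\{0,1\}^{n_0}$ be any code, linear or not, with maximal error probability $P_{\rm fail}$. For a matrix $V$ with $\kappa$ columns, let $\cC(V)$ be the concatenation of the encodings of its rows. We call these encodings \emph{blocks}.

Let $\nu\ge2$ be a constant integer, put $k_0=2^\nu-1$, and assume $N\le2^{k_0\kappa}$. Let $\mathsf H$ be the $\nu\times k_0$ parity-check matrix of the Hamming code. Let $V_u$ be the $u$th word of the binary reflected Gray code of length $k_0\kappa$, written as a $k_0\times\kappa$ matrix. Define
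\[
F_0(u)=\cC(V_u)\circ\cC(\mathsf HV_u)\circ\cC(\mathsf HV_u)\circ\cC(\mathsf HV_u).
\]
Since $V_u$ and $V_{u+1}$ differ in one row, $F_0$ has sensitivity $T_\cB=(3\nu+1)n_0$.

Let $\cU:\Z\to\F_2^{4T_\cB}$ be the cyclic unary code: $\cU(0)=0$, and the step from $j$ to $j+1$ flips bit $j\bmod4T_\cB$. Then $\Delta(\cU(j),\cU(j'))=|j-j'|$ whenever $|j-j'|\le4T_\cB$. For $j\in[N]$, put
\[
\cB(j)=\cU(\lfloor j/2\rfloor)\circ F_0^{[T_\cB]}(\lfloor(j+1)/2\rfloor).
\]
This map has sensitivity $1$ and length $(k_0+15\nu+4)n_0$.

\subsection{Intermediate code: the sketch}\label{sec:sketch}

Put
\[
\ell=\lceil\sqrt L\rceil,\qquad n=m\ell,\qquad H=\min(2N,n).
\]
The sketch is a binary array with $n$ columns. Its symbols are its columns, so distance and sensitivity count columns. It is a stack of arrays of the following kind.

\begin{definition}[Refiner]\label{def:refiner}
Let $T,B,\Lambda\ge1$ and $v\ge2$ be integers. Put $\rho=\max(16,\lceil TB/\ell\rceil)$ and $g=g(\rho)$. The parameters are \emph{admissible} if $2Ag\le T\le n$. In that case put
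\[
\mu=\lceil n/T\rceil,\qquad w=\lfloor T/(2Ag)\rfloor\ge T/(4Ag).
\]
Let $\F_q$ be a field of characteristic $2$ with $q>\max(\rho,2^v)$ and $\log q=O(v+\log\rho)$. Identify $[2^v]$ with a subset of $\F_q$.

\emph{Slots.} For $j\in\Z$ let
\[
\phi(j)=\bigl(\lfloor(j+s)/B\rfloor\bmod2^v\bigr)_{s\in[B]}\in\F_q^B,
\]
and let $\Phi(u)=(\phi(u_1),\dots,\phi(u_m))$. We call the $mB$ entries of this vector \emph{slots}.

\emph{Buckets.} Since $mB\le\rho\mu$, Lemma~\ref{lem:graph} gives a graph whose left vertices are the slots. We call its right vertices \emph{buckets}. Give each bucket its own $w$ columns; this needs at most $A\mu gw\le\mu T/2\le n$ columns. Label the edges $e$ at each bucket by distinct nonzero $\alpha_e\in\F_q$.

For $z\in\F_q^{mB}$, let $z_e$ be the entry of $z$ at the slot of edge $e$. Each bucket computes the Reed--Solomon syndrome $(\sum_ez_e\alpha_e^s)_{s\in[2\Lambda]}$, where $e$ ranges over its edges. It cuts the syndrome into pieces of $\lceil\delta w\rceil$ bits, and encodes each piece by Fact~\ref{fact:good} into one row of its columns. This defines an $\F_2$-linear map $\cL$ from slot vectors to arrays.

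A step of one counter changes one slot of $\Phi$, and hence at most $gw\le T$ columns of $F(u)=\cL(\Phi(u))$. The \emph{refiner} with parameters $(T,B,\Lambda,v)$ is $S=F^{[T]}$.
\end{definition}

A refiner is additive and has sensitivity $1$. Its number of rows is at most
\begin{equation}\label{eq:rows}
1+O\bigl(\Lambda g(v+\log\rho)/T\bigr).
\end{equation}
We also record that $\Delta(\phi(j),\phi(j'))\le\min(|j-j'|,B)$ always, and that
\begin{equation}\label{eq:phi}
\Delta(\phi(j),\phi(j'))=\min(|j-j'|,B)\qquad\text{if }|j-j'|\le(2^v-1)B.
\end{equation}
Indeed, successive steps increment the slots in cyclic order, and in this range no slot is incremented $2^v$ times.

Now fix a constant $\gamma\in(0,1)$, which will control the size of the sketch. Define the absolute constants
\[
K_0=\lceil9+128A/\delta\rceil,\qquad Q=4K_0+1.
\]

\paragraph{The ladder.} Let $r_0$ be a sufficiently large integer depending only on $\gamma$, and put
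\[
r_{k+1}=r_k\lceil r_k^{1/3}\rceil,\qquad T_k=r_k\ell,\qquad B_k=Q\lceil r_k^{1/3}\rceil.
\]
Thus $T_kB_k=QT_{k+1}$. Let $J$ be the least $k$ with $T_k\ge H$. For $k<J$, let $S_k$ be the refiner with parameters $(T_k,B_k,B_k,\lceil L\rceil+3)$. It will be applied to counters slowed down by a factor $Q^k$, namely to
\[
\pi_0(x)=x,\qquad \pi_k(x)=\lfloor(x+Q^{k-1})/Q^k\rfloor\quad(k\ge1).
\]
For large $W$, let $k(W)$ be the least $k$ with $T_k\ge\min(W^2,H)$. Since $r_k\ge2^{(4/3)^k}$, we have
\begin{equation}\label{eq:loss}
J=O(\log L),\qquad Q^{k(W)}\le(\log W)^{O(1)}.
\end{equation}

\paragraph{The two finishers.} Let $f(W)=\lceil2^{(\log\log W)^{A+1}}\rceil$, and put
\[
W_2=H,\qquad W_1=f(W_2),\qquad W_0=f(W_1).
\]
For $s=1,2$, put $\lambda_s=Q^{k(W_s)}$ and $B'_s=\lceil\lambda_sW_s/W_{s-1}\rceil$. The \emph{finisher} $S'_s$ is the refiner with parameters $(W_{s-1},B'_s,\lambda_s,2)$. Write $P_s=W_{s-1}B'_s$.

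Since $H\ge\ell$, each $W_s$ tends to infinity with $N$, uniformly in $m$. Also $W_0\le f(f(2N))=L^{o(1)}$. So for large $N$,
\begin{equation}\label{eq:fin}
W_0\le\ell,\qquad W_0\le W_1\le W_2,\qquad \lambda_sW_s\le P_s\le2\lambda_sW_s\le W_s^2.
\end{equation}

\begin{definition}[Sketch]
The array $\cS(x)$ is the stack of the arrays $S_k(\pi_k(x))$ for $k<J$, together with $S'_1(x)$ and $S'_2(x)$.
\end{definition}

\begin{lemma}\label{lem:size}
All these refiners are admissible. The map $\cS$ is additive, has sensitivity $4$, and has at most $\gamma\ell$ rows.
\end{lemma}
\begin{proof}
For $k<J$ we have $T_k<H\le n$, and so $r_k<\min(m,2N)$. The refiner $S_k$ has $\rho\le r_k^2$. Hence $g=r_k^{o(1)}$ as $r_k\to\infty$, and $v+\log\rho=O(L)$. For large $r_0$ it is therefore admissible, and by~\eqref{eq:rows} its number of rows is at most
\[
1+O\bigl(B_kgL/(r_k\ell)\bigr)\le1+\ell r_k^{-1/2}.
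\]
The finisher $S'_s$ has $\rho\le W_s^2$ and $T=f(W_s)\le n$. By~\eqref{eq:loss} and the choice of $f$, it has $\Lambda g\log\rho=o(T)$. So it is admissible and has at most two rows. As $r_{k+1}\ge2r_k$, the total number of rows is at most $J+4+4\ell r_0^{-1/2}\le\gamma\ell$.

For $k\ge1$, the values $\pi_k(j-1)$ and $\pi_k(j)$ differ only if $Q^{k-1}$ divides $j$ and $Q^k$ does not. This happens for at most one $k$. So a step affects at most four refiners, each in at most one column.
\end{proof}

\subsection{The final code}\label{sec:final}

Assume $\gamma\le\delta/8$. Pad $\cS$ with zeros to $b=\lceil\gamma\ell\rceil$ rows. Let $F_*(u)$ be the binary word obtained by encoding each column of $\cS(u)$ with the code of Fact~\ref{fact:good} of length $w_*=\lceil b/\delta\rceil$. Then $F_*$ is additive and has sensitivity $T_*=4w_*$, now counted in bits. Put $\cP=F_*^{[T_*]}$. Its length is $nw_*$, and for large $N$,
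\begin{equation}\label{eq:len}
\gamma mL/\delta\le nw_*\le2\gamma mL/\delta,\qquad T_*\ell\le L.
\end{equation}

\begin{definition}\label{def:G}
Fix an integer $R$ with $Z^R\le\delta/4$. The code $\cG$ is the parity completion of the time sharing of $F^0(a)=\cB(a_1)\circ\dots\circ\cB(a_m)$ and $F^1=\dots=F^R=\cP$.
\end{definition}

By construction, $\cG$ is an additive Gray code of length
\begin{equation}\label{eq:d}
d=m(k_0+15\nu+4)n_0+Rnw_*+1.
\end{equation}

\section{Decoding Algorithm}\label{sec:dec}

The decoder estimates $a=\lfloor x/(R+1)\rfloor$, which is the argument of the base codes. Algorithm~\ref{alg:main} is the main routine, and the other three are its subroutines. Ties are broken by any fixed rule. A component decoder that fails returns zeros.

\begin{algo}[Decoder for $\cG$]\label{alg:main}\leavevmode
\begin{enumerate}
\item Run Algorithm~\ref{alg:base} on each base codeword, obtaining $\tilde a\in[N]^m$.
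\item For each position of $\cP$, treat its $R$ channel outputs as noisy copies of one bit and choose the more likely bit. Call the resulting word $y$.
\item Put $\tilde u=\lfloor\tilde a/T_*\rfloor$. Decode each of the $n$ pieces of length $w_*$ of $y+\cP(\tilde a)+F_*(\tilde u)$, obtaining an array $y'$.
\item Run Algorithm~\ref{alg:sketch} on $(\tilde u,y')$, obtaining $\hat u$. Put $\hat a=\tilde a+T_*(\hat u-\tilde u)$.
\item Return $\hat x=(R+1)\hat a$, with entries clipped to $[N]$.
\end{enumerate}
\end{algo}

\begin{algo}[Decoder for $\cB$]\label{alg:base}\leavevmode
\begin{enumerate}
\item Decode every block with the decoder of $\cC$. This gives a $k_0\times\kappa$ matrix $V'$ and three $\nu\times\kappa$ syndrome matrices.
\item For each syndrome matrix, find the unique matrix with that syndrome that differs from $V'$ in at most one entry per column. Take its index in the reflected code. Let $u'$ be the median of the three indices.
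\item Among the integers $j'$ with $|j'-T_\cB u'|\le2T_\cB$, choose the one for which $\cU(j')$ is most likely. Return $2j'$, clipped to $[N]$.
\end{enumerate}
\end{algo}

\begin{algo}[Decoder for a refiner $S$]\label{alg:refine}
The input is an estimate $\tilde x$ and an array $y$.
\begin{enumerate}
\item In $y+S(\tilde x)$, decode the rows of each bucket to obtain a syndrome. From it, find the values on the edges of the bucket, assuming that at most $\Lambda$ of them are nonzero.
\item Give each slot the value found on more than half of its edges, or zero if there is none. Call the result $\hat z$.
\item Put $\tilde u=\lfloor\tilde x/T\rfloor$ and $(\psi_1,\dots,\psi_m)=\hat z+\Phi(\tilde u)$. Let $\hat u_i$ minimize $\Delta(\phi(j),\psi_i)$ over the integers $j$ with $|j-\tilde u_i|\le2^{v-2}B$.
\item Return $\hat x=\tilde x+T(\hat u-\tilde u)$.
\end{enumerate}
\end{algo}

\begin{algo}[Decoder for $\cS$]\label{alg:sketch}
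The input is an estimate $\tilde x$ and an array $y$. To \emph{refine} an estimate with a given refiner means to run Algorithm~\ref{alg:refine} on that estimate and the corresponding rows of $y$. Here entry $i$ is always clipped to $[\tilde x_i-N,\tilde x_i+N]$.
\begin{enumerate}
\item Put $x^0=\tilde x$. For $k=0,\dots,J-1$:
\begin{enumerate}
\item Let $\tilde u$ be the nearest integer vector to $\pi_k(\tilde x)+(x^k-\tilde x)/Q^k$.
\item Refine $\tilde u$ with $S_k$, obtaining $\hat u$.
\item Let $x^{k+1}$ be $\tilde x+Q^k(\hat u-\pi_k(\tilde x))$, clipped.
\end{enumerate}
\item Put $x'=\tilde x$. For $s=1,2$:
\begin{enumerate}
\item Put $x''=x^{k(W_s)}$. Set $\bar x_i=x'_i$ if $|x'_i-x''_i|\le2\lambda_sW_{s-1}$, and $\bar x_i=x''_i$ otherwise.
\item Refine $\bar x$ with $S'_s$, and replace $x'$ by the clipped result.
\end{enumerate}
\item Return $\hat x=x'$.
\end{enumerate}
\end{algo}

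\section{Analysis}\label{sec:analysis}

\subsection{Running time}

\begin{proposition}\label{prop:time}
Suppose $n_0=O(L)$ and $\cC$ can be encoded and decoded in time $\tilde O(L)$. Then $\cG$ and Algorithm~\ref{alg:main} run in time $\tilde O(md)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:len} and~\eqref{eq:d}, $d=\Theta(mL)$. The base codes, the votes and the column codes take time $\tilde O(d)$ in total. There are $O(\log L)$ refiners, so it suffices to treat one.

Choose $\log q$ of the form $2\cdot3^j$. Then $\F_q$ is defined by an explicit trinomial, and a field operation takes time $\tilde O(\log q)$. The graph has $mBg$ edges. Computing all syndromes, and decoding them by the Berlekamp--Massey algorithm, takes $O(mBg\Lambda+\mu g\Lambda^2)$ field operations.
\begin{itemize}
\item For $S_k$ we have $\mu\le m$ and $\Lambda=B_k$. The count is $O(mB_k^2g)=O(mr_k)=O(m^2)$, and $\log q=O(L)$.
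\item For $S'_s$, both $\Lambda$ and $\log q$ are polylogarithmic in $n$. Also $Bg\le P_s=\tilde O(n)$ and $\mu g\le n$.
\end{itemize}
In both cases the time is $\tilde O(md)$. In Step~3 of Algorithm~\ref{alg:refine}, the candidates $j$ that match a given slot of $\psi_i$ form at most two intervals. So $\hat u_i$ is found by sorting $O(B)$ endpoints, which fits within the same bound.

Finally, each interpolation needs, for each counter, the effect of its next step. That step changes at most one slot per refiner, and its effect is computed in time $\tilde O(d)$.
\end{proof}

\subsection{The failure probability}

The goal of this section is the following bound.

\begin{theorem}\label{thm:fail}
Fix the channel and the constants $\nu,\gamma,R$, and suppose $P_{\rm fail}\le\exp(-\Omega(L))$. There are $K,c>0$ such that for large $N$, all $m$, all $x$ and all $t\ge0$, the output of Algorithm~\ref{alg:main} satisfies
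\[
\Pr[\,\|x-\hat x\|_1\ge Km+t\,]\le\exp(-ct)+\exp(-cmL).
\]
\end{theorem}

We treat the subroutines in turn. The analysis of the sketch is deterministic.

\subsubsection{Decoding one counter}

\begin{claim}\label{cl:base}
If $\cB(j)$ is sent, the output $\tilde j$ of Algorithm~\ref{alg:base} satisfies
\[
\Pr[\,|j-\tilde j|\ge t\,]\le\frac{2Z^{(t-1)/2}}{1-Z}+(k_0+3\nu)P_{\rm fail}.
\]
\end{claim}
\begin{proof}
Let $u=\lfloor\lfloor(j+1)/2\rfloor/T_\cB\rfloor$. The second part of $\cB(j)$ is a prefix of $F_0(u+1)$ followed by a suffix of $F_0(u)$. Except with probability $(k_0+3\nu)P_{\rm fail}$, every block that equals the corresponding block of one of these two words is decoded correctly. Assume that this happens.

Then $V'$ agrees with $V_u$ and $V_{u+1}$ outside the one row in which they differ. At least two of the three syndrome copies lie entirely in the prefix or entirely in the suffix. Each such copy yields the index $u$ or $u+1$. Hence $u'\in\{u,u+1\}$, and $\lfloor j/2\rfloor$ is a candidate in Step~3.

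The noise on the unary part is independent of the noise on the blocks, and $\cU$ is an isometry on the candidates. So the candidate $\lfloor j/2\rfloor+s$ is chosen with probability at most $Z^{|s|}$. An error of at least $t$ requires $|s|\ge(t-1)/2$. Summing over such $s$ proves the claim.
\end{proof}

\subsubsection{One refinement}

\begin{claim}\label{cl:refine}
Let $S$ be a refiner with admissible parameters $(T,B,\Lambda,v)$. Suppose $0\le\tau\le n/K_0$ and
\[
\Delta(y,S(x))\le\tau,\qquad\tn{x-\tilde x}{T}\le\tau,\qquad\tn{x-\tilde x}{TB}\le\Lambda\tau.
\]
Let $I=\{i:|x_i-\tilde x_i|\le2^{v-2}TB\}$. Then the output of Algorithm~\ref{alg:refine} satisfies
\[
\sum_{i\in I}\min(|x_i-\hat x_i|,TB)\le K_0\tau.
\]
\end{claim}
\begin{proof}
Take $u,\tilde u$ as in Lemma~\ref{lem:interp}, and put $z=\Phi(u)+\Phi(\tilde u)$. Parts (a) and (b) of that lemma give
\[
\wt(z)\le\tn{u-\tilde u}{B}\le\Lambda\tau/T,\qquad\Delta(y+S(\tilde x),\cL(z))\le4\tau.
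\]
Call a bucket \emph{bad} if more than $\Lambda$ of its edges have $z_e\ne0$, or if $y+S(\tilde x)$ and $\cL(z)$ differ in at least $\delta w$ of its columns. With $K_1=1+16A/\delta$, the number of bad buckets is at most
\[
\frac{g\wt(z)}{\Lambda}+\frac{4\tau}{\delta w}\le\frac{K_1g\tau}{T}.
\]
This is less than $\mu g/4$, because $K_0\ge8K_1+1$ and $\tau\le n/K_0$.

Every other bucket finds all its edge values correctly. So a slot is wrong in $\hat z$ only if at least half its edges go to bad buckets. Lemma~\ref{lem:graph} gives
\[
\sum_i\Delta(\phi(u_i),\psi_i)=\Delta(z,\hat z)\le4K_1\tau/T.
\]

Let $i\in I$. Then $u_i$ is a candidate in Step~3, so $|u_i-\hat u_i|\le2^{v-1}B$. By~\eqref{eq:phi} and the choice of $\hat u_i$,
\[
\min(|u_i-\hat u_i|,B)=\Delta(\phi(u_i),\phi(\hat u_i))\le2\Delta(\phi(u_i),\psi_i).
\]
Lemma~\ref{lem:interp}(c) now gives
\[
\min(|x_i-\hat x_i|,TB)\le2T\Delta(\phi(u_i),\psi_i)+\min(|x_i-\tilde x_i|,T).
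\]
The sum over $i\in I$ is at most $(8K_1+1)\tau\le K_0\tau$.
\end{proof}

\subsubsection{Decoding the sketch}

\begin{proposition}\label{prop:sketch}
Let $K_\gamma=36(K_0+1)^2r_0$. Suppose $x,\tilde x\in\Z^m$ and
\[
\|x-\tilde x\|_\infty\le N,\qquad\tn{x-\tilde x}{\ell}\le\tau_0,\qquad\Delta(y,\cS(x))\le\tau_0,\qquad K_\gamma\tau_0<n.
\]
Then the output of Algorithm~\ref{alg:sketch} satisfies $\|x-\hat x\|_1\le K_\gamma\tau_0$.
\end{proposition}

For the next two claims, assume these hypotheses and put $\tau=r_0\tau_0$. Clipping never increases an error, and every clipped vector is within $2N$ of $x$ in each entry.

\begin{claim}\label{cl:ladder}
For $0\le k\le J$ we have $\tn{x-x^k}{Q^kT_k}\le Q^k\tau$. Consequently $\tn{x-x^{k(W_s)}}{P_s}\le\lambda_s\tau$ for $s=1,2$.
\end{claim}
\begin{proof}
The case $k=0$ holds because $T_0=r_0\ell$. Assume the bound for some $k<J$. Put
\[
u=\pi_k(x),\qquad u^\circ=\pi_k(\tilde x)+(x-\tilde x)/Q^k.
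\]
These vectors differ by less than $1$ in each entry, and they agree wherever $x_i=\tilde x_i$. At most $\tau$ entries have $x_i\ne\tilde x_i$, so $\|u-u^\circ\|_1\le\tau$.

Let $u'=\pi_k(\tilde x)+(x^k-\tilde x)/Q^k$. The induction hypothesis says that $\tn{u^\circ-u'}{T_k}\le\tau$, so $\tn{u-u'}{T_k}\le2\tau$. Since $u$ is an integer vector, rounding $u'$ to the nearest integers at most doubles each entry of this error. Hence
\[
\tn{u-\tilde u}{T_k}\le4\tau,\qquad\tn{u-\tilde u}{T_kB_k}\le4B_k\tau.
\]
Both $u$ and $\tilde u$ are within $N$ of $\pi_k(\tilde x)$ in each entry, and $2^{v-2}\ge2N$. So Claim~\ref{cl:refine} applies with $4\tau\le n/K_0$ in place of $\tau$, and its set $I$ contains every counter. It gives $\tn{u-\hat u}{QT_{k+1}}\le4K_0\tau$. Therefore
\[
\tn{u^\circ-\hat u}{QT_{k+1}}\le(4K_0+1)\tau=Q\tau.
\]
Before clipping, $x-x^{k+1}=Q^k(u^\circ-\hat u)$. This completes the induction.

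Now let $k=k(W_s)$. If $T_k\ge W_s^2$, the second statement follows from $P_s\le W_s^2$. Otherwise $T_k\ge H$, so $T_k\ge2N$ or $T_k\ge n>\tau$. In either case~\eqref{eq:notrunc} gives $\|x-x^k\|_1\le Q^k\tau$, which is stronger.
\end{proof}

\begin{claim}\label{cl:finish}
Suppose that $\tn{x-x'}{W_{s-1}}\le\tau'$ before round $s$ of Step~2, where $\tau\le\tau'\le n/(6K_0)$. Then $\tn{x-x'}{W_s}\le6(K_0+1)\tau'$ after that round.
\end{claim}
\begin{proof}
Write $T=W_{s-1}$, $\lambda=\lambda_s$ and $P=P_s\ge\lambda T$. Claim~\ref{cl:ladder} gives $\tn{x-x''}{P}\le\lambda\tau'$. So the set
\[
E=\{i:\ |x_i-x'_i|>T\ \text{ or }\ |x_i-x''_i|>\lambda T\}
\]
has size at most $2\tau'/T$. For $i\notin E$ we have $\bar x_i=x'_i$, and the errors of these entries sum to at most $\tau'$. For $i\in E$ we have $|x_i-\bar x_i|\le|x_i-x''_i|+2\lambda T$. It follows that
\[
\tn{x-\bar x}{T}\le3\tau',\qquad\tn{x-\bar x}{P}\le\tau'+\lambda\tau'+4\lambda\tau'\le6\lambda\tau'.
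\]
Apply Claim~\ref{cl:refine} with $6\tau'$ in place of $\tau$. Since $v=2$, its set $I$ consists of the $i$ with $|x_i-\bar x_i|\le P$. These counters contribute at most $6K_0\tau'$ to the new error at level $W_s\le P$. By~\eqref{eq:fin}, there are at most $6\lambda\tau'/P\le6\tau'/W_s$ other counters, and each contributes at most $W_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sketch}]
Since $W_0\le\ell$, Claim~\ref{cl:finish} applies for $s=1$ with $\tau'=\tau$. It then applies for $s=2$ with $\tau'=6(K_0+1)\tau$. In both rounds the upper bound on $\tau'$ follows from $K_\gamma\tau_0<n$. We obtain $\tn{x-\hat x}{H}\le K_\gamma\tau_0<n$. Whether $H=n$ or $H=2N$, equation~\eqref{eq:notrunc} shows that this is the $\ell_1$ norm.
\end{proof}

\subsubsection{The channel noise}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $a=\lfloor x/(R+1)\rfloor$ and $X=\tn{a-\tilde a}{L}$. Each copy of $\cP$ is evaluated at a vector whose $i$th entry is $a_i$ or $a_i+1$. By additivity, all copies agree with $\cP(a)$ outside a fixed set of at most $m$ positions. Outside this set, the bits of $y$ differ from those of $\cP(a)$ independently, each with probability at most $Z^R\le\delta/4$. Call these differences \emph{vote errors}. Let $Y$ be the number of the $n$ pieces of length $w_*$ that contain at least $\delta w_*/2$ vote errors. Put
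\[
\Xi=m+X+w_*Y.
\]

\emph{The error is $O(\Xi)$ unless $\Xi$ is large.} Apply Lemma~\ref{lem:interp} to $F_*$, $a$ and $\tilde a$, obtaining $u$ and $\tilde u$. Apart from vote errors, $y+\cP(\tilde a)+F_*(\tilde u)$ differs from $F_*(u)$ in at most $m+3X$ bits. A piece is decoded wrongly only if it has at least $\delta w_*$ wrong bits. Thus
\[
\Delta(y',\cS(u))\le Y+\frac{2(m+3X)}{\delta w_*}\le\tau_0:=\frac{6\Xi}{\delta w_*}.
\]
Also $\|u-\tilde u\|_\infty\le N$. Since $T_*\ell\le L$, we have $\tn{u-\tilde u}{\ell}\le X/T_*\le\tau_0$.

Put $c_1=\gamma/(6K_\gamma)$, and suppose $\Xi<c_1mL$. Then $K_\gamma\tau_0<n$ by~\eqref{eq:len}. Proposition~\ref{prop:sketch} and Lemma~\ref{lem:interp}(c) give $\|a-\hat a\|_1\le T_*K_\gamma\tau_0+X$. Since $T_*\tau_0=24\Xi/\delta$, there is a constant $K_2$ with
\begin{equation}\label{eq:final}
\|x-\hat x\|_1\le(R+1)(m+\|a-\hat a\|_1)\le K_2\Xi.
\end{equation}

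\emph{The tail of $\Xi$.} The variable $X$ is a sum of $m$ independent terms $X_i\le L$. By Claim~\ref{cl:base} and the hypothesis on $P_{\rm fail}$, we have $\Pr[X_i\ge t]\le O(1)\exp(-\Omega(t))$ for $t\le L$, and hence for all $t$. So there is a constant $\theta\in(0,\delta^2/16]$ with $\E\exp(\theta X_i)=O(1)$.

By Hoeffding's inequality, each piece is counted in $Y$ with probability at most $\exp(-\delta^2w_*/8)$, independently of the others. Since $n=m\ell$ and $w_*\ge\gamma\ell$, for large $N$ we get
\[
\E\exp(\theta w_*Y)\le\bigl(1+\exp(-\delta^2w_*/16)\bigr)^{n}\le\exp(m).
\]
The variables $X$ and $Y$ are independent, so $\E\exp(\theta\Xi)\le\exp(\theta K_3m)$ for a constant $K_3$. By Markov's inequality, $\Pr[\Xi\ge K_3m+t]\le\exp(-\theta t)$. Together with~\eqref{eq:final}, this gives
\[
\Pr[\,\|x-\hat x\|_1\ge K_2K_3m+t\,]\le\exp(-\theta t/K_2)+\exp\bigl(-\theta(c_1L-K_3)m\bigr).
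\]
For large $N$ we have $c_1L-K_3\ge c_1L/2$, and the theorem follows.
\end{proof}

\section{Choosing parameters and completing the proofs}\label{sec:last}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=\lceil L/k_0\rceil$, and let $\cC$ be the code of Fact~\ref{fact:cap} with $\cR=C-\eps/4$. The ratio $(k_0+15\nu+4)/k_0$ tends to $1$ as $\nu$ grows. So we can fix $\nu$ such that $\cB$ has length at most $L/(C-\eps/2)$ for large $N$. Then $P_{\rm fail}\le\exp(-\Omega(L))$.

The constant $R$ depends only on the channel. Fix $\gamma\le\delta/8$ so small that
\[
\frac{2R\gamma}{\delta}<\frac1{C-\eps}-\frac1{C-\eps/2}.
\]
By~\eqref{eq:len} and~\eqref{eq:d}, $d=\Theta(mL)$ and $d\le mL/(C-\eps)$ for large $N$. This proves item~1. Item~2 follows from Theorem~\ref{thm:fail}, and item~3 from Proposition~\ref{prop:time}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
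Choose a constant $m_0$ so that the term $\exp(-cd)$ in Theorem~\ref{thm:main} is at most $N^{-r}$ whenever there are at least $m_0$ counters. Split the counters into groups of sizes between $m_0$ and $2m_0$, and encode each group by Theorem~\ref{thm:main}. Then $\Pr[|x_i-\hat x_i|\ge2Km_0+t]\le\exp(-ct)+N^{-r}$, while $|x_i-\hat x_i|<N$ always. Integrating the tail gives the claim.
\end{proof}

\subsection{A tail bound for each counter}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
We will have $d=O(mL)$, so it suffices to prove the bound with second term $\exp(-\Omega(mL))$. We may also assume $m\le2N$. Otherwise, split the counters into groups of sizes between $N$ and $2N$ and encode the groups separately. The second term for a group is then $\exp(-\Omega(NL))$, which the first term absorbs for $t\le N$.

\emph{Construction.} Let $\cG'$ be the code of Theorem~\ref{thm:main} with gap $\eps/2$, and let $K'$ be its constant $K$. Fix an integer $R$ with $2Z^{R/6}\le\exp(-1)$, and then a small constant $\gamma>0$. These are chosen anew for this proof. Put
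\[
M=\lceil(K'+1)m\rceil,\qquad j_0=\lceil\gamma m\rceil,
\]
and let $D$ be a power of two in $[\gamma mL,2\gamma mL]$. An \emph{item} is a pair $(i,s)$, where $i$ is a counter and $s$ is an integer modulo $2M$. Let $h$ be a $2j_0$-wise independent hash function from items to $[D]$, obtained by truncating the values of a random polynomial of degree less than $2j_0$ over a binary field. Its seed $\sigma$ has $O(j_0\log(mL))$ bits. Since $m\le2N$, this is $O(\gamma mL)$ for large $N$, with an absolute implied constant.

Let $\cU_h$ be the additive map into $\F_2^D$ such that $\cU_h(0)=0$ and the step of counter $i$ from $s$ to $s+1$ flips bit $h(i,s)$. To form $\cG_\sigma$, take the parity completion of the time sharing of $\cG'$ and $R$ copies of $\cU_h$. Then append $\sigma$, padded to $\Theta(\gamma mL)$ bits and encoded by Fact~\ref{fact:cap} at rate $C/2$. For each $\sigma$ this is a Gray code. Its rate is at least $C-\eps$ if $\gamma$ is small enough.

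\emph{Decoding.} The decoder first recovers $\sigma$. This fails with probability $\exp(-\Omega(mL))$, so it suffices to analyze a decoder that is given the true $h$. Put $a=\lfloor x/(R+1)\rfloor$. Decode $\cG'$ to obtain $\tilde a$, and combine the copies of $\cU_h$ into a word $y$ as in Step~2 of Algorithm~\ref{alg:main}. \emph{Mark} the item $(i,s)$ if $y+\cU_h(\tilde a)$ has a $1$ at position $h(i,s)$.

Let $I_i(j,j')$ be the set of items $(i,s)$ with $\min(j,j')\le s<\max(j,j')$. Choose $\hat a_i$ within distance $M$ of $\tilde a_i$ so as to minimize the symmetric difference between $I_i(\hat a_i,\tilde a_i)$ and the set of marked items of counter $i$. Return $(R+1)\hat a$, clipped to $[N]$. The map $\cU_h$ has period $4M$ in each counter, and there are $O(m^2)$ items. With fast multipoint evaluation of $h$, all of this takes time $\tilde O(md)$.

\emph{Analysis.} The estimate $\tilde a$ is independent of $h$ and of the noise on the copies of $\cU_h$. Condition on a value of $\tilde a$ with $\|a-\tilde a\|_1\le M$. Put
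\[
\mathcal D=\bigcup_{i'}I_{i'}(a_{i'},\tilde a_{i'}),\qquad\mathcal A=\mathcal D\cup\{(i',a_{i'}):1\le i'\le m\}.
\]
Then $|\mathcal A|\le2M$. The word $\cU_h(a)+\cU_h(\tilde a)$ is the sum of the unit vectors at the hash values of the items in $\mathcal D$. The $R$ copies agree with $\cU_h(a)$ outside the positions $h(i',a_{i'})$. Call an item \emph{misread} if it is marked and not in $\mathcal D$, or in $\mathcal D$ and not marked.

Fix $i$ and a candidate value $a'$ for $\hat a_i$ with $s:=|a'-a_i|\ge6$. Note that $s\le2M$. Put $I=I_i(a_i,a')$. This set has size $s$, and it is the symmetric difference of $I_i(a',\tilde a_i)$ and $I_i(a_i,\tilde a_i)$. Since $a_i$ is also a candidate, $\hat a_i=a'$ requires at least $s/2$ items of $I$ to be misread. At least $s/3$ of these differ from $(i,a_i)$. Each such item either has the same hash value as another item of $\mathcal A\cup I$, or has a position of its own at which the vote is wrong. So one of these two alternatives holds for at least $s/6$ items.

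For any fixed $h$, the second alternative holds for $s/6$ items with probability at most $2^sZ^{Rs/6}\le\exp(-s)$.

For the first alternative, order $\mathcal A\cup I$ so that $I$ comes last. If $s/6$ items of $I$ are in collisions, then at least $s/12$ of them collide with an earlier item. Put $j=\min(\lceil s/12\rceil,j_0)$. There are at most $2^s(4M)^j$ ways to choose $j$ items of $I$ and an earlier partner for each. Such a choice involves at most $2j_0$ items, so their hash values are independent. Revealing them in order shows that all $j$ collisions occur with probability $D^{-j}$. Now $j=\Omega(s)$, because $s\le2M=O(j_0)$. Also $4M/D=O(1/L)$. So for large $N$, the total probability is at most $2^s(4M/D)^j\le\exp(-s)$.

There are at most two candidates at each distance $s$. Hence, for $t\ge6$,
\[
\Pr[\,|a_i-\hat a_i|\ge t\,]\le O(\exp(-t))+\Pr[\,\|a-\tilde a\|_1>M\,].
\]
By Theorem~\ref{thm:main}, the last probability is at most $2\exp(-\Omega(m))$. This is at most $2\exp(-\Omega(t))$ when $t\le3M$. When $t>3M$, we use instead that $|\hat a_i-\tilde a_i|\le M$ always. An error of at least $t$ then forces $\|a-\tilde a\|_1\ge t-M\ge K'm+t/3$, and Theorem~\ref{thm:main} bounds this probability directly. Finally, $|x_i-\hat x_i|\le(R+1)(|a_i-\hat a_i|+1)$, which gives the theorem after adjusting $K$ and $c$.
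\end{proof}

\subsection{Limits of injective and additive codes}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
\emph{Part 1.} An injective Gray code maps each unit square of the grid to a $4$-cycle of the cube. Opposite edges of a $4$-cycle flip the same bit. So the bit flipped by a given step of a given counter does not depend on the other counters. If steps of two different counters flipped the same bit, the square spanned by those steps would contain two equal codewords. Hence the encoding is separate.

Suppose that $d_i$ bits depend on counter $i$, so that $\sum_id_i\le d$. The other output bits are independent of $x_i$ and of these $d_i$ output bits, so we may fix them. Let $P(j,y)$ be the joint law of $x_i$ and its $d_i$ output bits, and let $\hat j(y)$ be the estimate. We have $\sum_j(1+|j-\hat j(y)|)^{-1}\le2+2\ln N$. Two applications of the Cauchy--Schwarz inequality give
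\[
(2+2\ln N)\,\E(1+|x_i-\hat x_i|)\ge\sum_y\Bigl(\sum_j\sqrt{P(j,y)}\Bigr)^2\ge2^{-d_i}\Bigl(\sum_{j,y}\sqrt{P(j,y)}\Bigr)^2.
\]
The right side equals $2^{-d_i}N(\sqrt p+\sqrt{1-p})^{2d_i}=N2^{-\cR_0d_i}$. By convexity, its sum over $i$ is at least $mN2^{-\cR_0d/m}=mN^{1-\cR_0/\cR}$.

\emph{Part 2.} Suppose $|x_i-x'_i|=t$. Comparing the probabilities of the event $|\hat x_i-x_i|<t/2$ under $x$ and $x'$ gives
\[
1-K\exp(-ct/2)\le\Bigl(\frac{1-p}{p}\Bigr)^{\Delta(\cG(x),\cG(x'))}K\exp(-ct/2).
\]
So there are a constant $\zeta\in(0,1)$ and a positive integer $t_0$ such that $\Delta(\cG(x),\cG(x'))\ge3\zeta t$ whenever $t\ge t_0$.

By additivity, each step of each counter flips a fixed bit. The \emph{load} of a bit is the number of counters that ever flip it. Give each counter the sum of the reciprocal loads of its bits. These sums total at most $d$, so some counter $i$ has sum at most $\omega:=\lceil d/m\rceil$.

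Consider $t\ge t_0$ consecutive steps of counter $i$, and let $X$ be the set of bits that they flip an odd number of times. At most $t$ bits of $X$ have load greater than $t$, and each of them is flipped by at least $t$ other counters. We can therefore assign distinct other counters to these bits. Choose $x,x'$ so that between them counter $i$ makes the $t$ given steps, each assigned counter makes one step that flips its assigned bit, and nothing else moves. Then $\cG(x)$ and $\cG(x')$ differ exactly in the bits of $X$ of load at most $t$. So there are at least $3\zeta t$ such bits. By the choice of $i$, at most $\zeta t$ of them have load at most $\zeta t/\omega$.

Thus at least $2\zeta t$ of any $t$ consecutive steps of counter $i$ flip a bit whose load is in $(\zeta t/\omega,t]$. For $t_0\le t\le N-1$, disjoint runs of $t$ steps cover at least half of all its steps. So at least a $\zeta$ fraction of its steps have this property.

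Put $\Gamma=\lceil\omega/\zeta\rceil$. The load intervals for $t=t_0,t_0\Gamma,t_0\Gamma^2,\dots$ are disjoint, so at most $1/\zeta$ of these values of $t$ are below $N$. Hence $t_0\Gamma^{1/\zeta}\ge N$, which gives $d/m\ge N^{\zeta/2}$ for large $N$.
\end{proof}

\end{document}
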